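# The global relation for the derivative nonlinear Schrödinger equation on the half-line: linearization, solvability and breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells reduced the global relation for the derivative nonlinear Schrödinger equation on the half-line to systems of nonlinear integral equations whose solvability was left open. We show that all smooth solutions, with their boundary values and spectral functions, arise from free Schrödinger waves through one linear Fredholm equation, which is always uniquely solvable. No assumption on the zeros of $a(k)$ is needed. The Dirichlet problem becomes a single scalar equation, and the global relation has exactly one solution up to a maximal time. We then prove that the global relation can fail to have a solution, for any initial data and on any time interval. For vanishing initial data this happens with smooth, compactly supported Dirichlet data while the mass stays below $2\pi+\delta$. The constant $2\pi$ is optimal.

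## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equation
$$iq_t+q_{xx}=i(|q|^2q)_x \tag{1.1}$$
is an integrable model for Alfvén waves and short optical pulses [14]. On the half-line $x>0$ it can be studied by Fokas's unified transform. Lenells [15] represented its solutions by a Riemann–Hilbert problem built from four spectral functions. The functions $a(k),b(k)$ depend on $q_0=q(\cdot,0)$. The functions $A(k),B(k)$ depend on both $g_0=q(0,\cdot)$ and $g_1=q_x(0,\cdot)$, although only one of these can be prescribed. The other must be extracted from the global relation.

This was carried out for the Dirichlet problem in [16]. Assuming that $q$ exists and that $a(k)$ has finitely many zeros, all simple, that paper derives three coupled nonlinear integral equations in the spectral domain. It also derives five equations in the physical domain, which reduce to two when $q_0=0$. Their solvability is not established.

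For other equations, related eliminations of the unknown boundary values appear in [8, 11], and decay of the Neumann value for cubic NLS is proved in [3]. The long-time analysis of (1.1) in [4] takes the global relation as a hypothesis. By PDE methods, Erdoğan, Gürel and Tzirakis [10] proved local well-posedness in $H^s$ for $\frac12<s<\frac52$, $s\neq\frac32$, and global well-posedness for small data. Wu [20] proved blow-up for $g_0=0$ and initial data of negative energy. On the line, smooth solutions are global [5, 13].

We prove the following.

(a) *Linearization* (Theorem 4.2). An explicit bijection takes solutions of $iF_t+F_{xx}=0$ on a half-strip to solutions of (1.1). It gives $g_0,g_1,a,b,A,B$ in terms of one free function of $t$, by linear equations only. There is no condition on the size of the data or on the zeros of $a(k)$.

(b) *Solvability* (Theorem 5.1). Prescribing $g_0$ amounts to one scalar equation for this function, solved locally by a convergent iteration. This equation and the global relation are uniquely solvable up to a maximal time $T^*$. If $T^*<\infty$, then $\liminf_{t\uparrow T^*}\int|q|^2dx\ge2\pi$.

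(c) *Breakdown* (Theorem 6.1). For every $q_0$ and $T>0$ there are smooth Dirichlet data for which the global relation has no solution on $[0,T]$. When $q_0=0$, the mass can be kept below $2\pi+\delta$ throughout. Wu's theorem does not cover this case, since all the mass and the negative energy must be supplied through the boundary.

Marchenko equations for (1.1) and its gauge equivalents are known [14, 18, 2, 9], and the use of Hankel operators to verify nonlinear equations goes back to Pöppe [17]. The point here is that the equation is solvable for *every* kernel, whether or not it comes from admissible scattering data on the line. This lets us design large solutions at the linear level. We replace the systems of [16] rather than analyze them.

Section 2 fixes notation and proves uniqueness for the global relation. Section 3 constructs the Marchenko transform. Sections 4, 5 and 6 contain (a), (b) and (c).

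## 2. A Lax pair and the global relation

Let $\mathcal S$ be the Schwartz class of $[0,\infty)$, and write $\|\cdot\|$ for the $L^2$ norm. A *solution on $[0,T]$* belongs to $C^\infty([0,T];\mathcal S)$. Data $q_0\in\mathcal S$ and $g_0\in C^\infty[0,\infty)$ are *compatible* if the derivatives of $g_0$ at $0$ agree with those computed from $q_0$ by (1.1). A function of $t$ is *flat* if it is smooth and vanishes to infinite order at $t=0$.

The Kaup–Newell Lax pair, written for the second column of the eigenfunction, is
$$\Psi_{1x}=-2ik^2\Psi_1+kq\Psi_2,\qquad \Psi_{2x}=k\bar q\Psi_1, \tag{2.1}$$
$$\Psi_{1t}=-(4ik^4+ik^2|q|^2)\Psi_1+U\Psi_2,\qquad \Psi_{2t}=\tilde U\Psi_1+ik^2|q|^2\Psi_2, \tag{2.2}$$
where $U=k(2k^2q+|q|^2q+iq_x)$ and $\tilde U=k(2k^2\bar q+|q|^2\bar q-i\bar q_x)$. For $\operatorname{Im}k^2\ge0$, normalize by $(\Psi_1,\Psi_2)\to(0,1)$ as $x\to\infty$. Put
$$E(x,t)=e^{\frac i2\int_x^\infty|q|^2dy},\qquad (b(t,k),a(t,k))=(\bar E\Psi_1,\bar E\Psi_2)|_{x=0}.$$

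The spectral functions of [16] are $a(k)=a(0,k)$ and $b(k)=b(0,k)$. The second column of the eigenfunction $\mu_3(0,t,k)$ of [16] is $(\omega_t\,b(t,k),a(t,k))$, where $\omega_t=E(0,t)^2/E(0,0)^2$. The entire functions $B,A$ form the second column of $S(k)$, and by [16, §2.1],
$$S(k)=\mu_3(0,0,k)\,[e^{2ik^4T\hat\sigma_3}\mu_3(0,T,k)]^{-1},\qquad k^2\in\mathbb R.$$
Writing $a^*(k)=\overline{a(\bar k)}$, and similarly for $b$, this reads
$$\begin{aligned}A(k)&=a(k)a^*(T,k)-\omega_Te^{4ik^4T}b^*(k)b(T,k),\\ B(k)&=b(k)a^*(T,k)-\omega_Te^{4ik^4T}a^*(k)b(T,k).\end{aligned}\tag{2.3}$$

To discuss solvability we need a form of the global relation that does not presuppose $q$. Given $q_0,g_0$ and $g_1\in C[0,T]$, solve (2.2) at $x=0$ with initial value $(b(k),a(k))$, and set $m=\Psi_1/\Psi_2$. This is the quotient $c/d$ of [16, §2.1]. We say that $g_1$ *solves the global relation on $[0,T]$* if, uniformly in $t\in[0,T]$,
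$$m(t,k)=-\frac{ig_0(t)}{2k}+O(k^{-3}),\qquad k\to\infty,\quad 0<\arg k^2<\frac\pi2. \tag{2.4}$$
The Neumann value of any solution has this property, by [16, §3] or by (4.4) below.

**Lemma 2.1.** *The global relation has at most one solution on $[0,T]$.*

*Proof.* We have $m_t=-(4ik^4+2ik^2|g_0|^2)m+U-\tilde Um^2$. Let $g_1,\hat g_1$ be two solutions, with quotients $m,\hat m$. Set $h=g_1-\hat g_1$, $\omega=4k^4$ and $y=(m-\hat m)/(ik)=O(1/\omega)$. By (2.4), $\tilde U(m+\hat m)=-2ik^2|g_0|^2+O(1)$. Hence
$$y_t+i\omega y=O(1)\,y+h+\bar h\hat m^2,\qquad \hat m^2=-\frac{g_0^2}{4k^2}+O(1/\omega),\qquad y|_{t=0}=0.$$

Fix $T_1\le T$ and a large $\sigma$. Let $Y(t)$ be the $L^2$ norm of $e^{i\omega t}y$ on the line $\operatorname{Im}\omega=\sigma$, and let $X=\|e^{-\sigma t}h\|_{L^2(0,T_1)}$. Integrate the equation for $e^{i\omega t}y$ from $t$ to $T_1$. By Plancherel's theorem, the term $h$ contributes at most $\sqrt{2\pi}X$, with equality for $t=0$. The term $\bar h\hat m^2$ contributes at most $C\sigma^{-1/2}X$.

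Gronwall's inequality gives $Y(t)\le C(Y(T_1)+X)$. Since $Y(0)=0$, it follows that
$$\sqrt{2\pi}X\le Y(T_1)+CT_1(Y(T_1)+X)+C\sigma^{-1/2}X.$$
For small $T_1$, independent of $\sigma$, we get $X\le CY(T_1)\le Ce^{-\sigma T_1}$. Letting $\sigma\to\infty$ gives $h=0$ on $[0,T_1]$. Then $y|_{t=T_1}=0$, and finitely many repetitions finish the proof. ∎

## 3. The Marchenko representation

Let $\langle v_1,v_2\rangle=\int_0^\infty v_1v_2\,ds$ be the *bilinear* pairing. For $F\in\mathcal S$ and $x\ge0$, define the symmetric operator
$$(Hv)(s)=\int_0^\infty F(x+s+s')v(s')\,ds'.$$
Define $\bar H,H',\bar H'$ in the same way from $\bar F,F',\bar F'$. In operator formulas, $F$ stands for $s\mapsto F(x+s)$. We will repeatedly use
$$\partial_xH=H',\qquad (Hv)_s=H'v=-Hv_s-v(0)F. \tag{3.1}$$
The Marchenko system for $\psi(x,s)$ and $\eta(x,s)$ is
$$\psi+\tfrac i2H\eta_s=F,\qquad \eta=\bar H\psi. \tag{3.2}$$
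Equivalently, $(I+K)\psi=F$ with $K=\frac i2H\bar H'$.

**Lemma 3.1.** *For every $F\in\mathcal S$ and $x\geq 0$, the operator $I+K$ is invertible on $L^1(0,\infty)$.*

*Proof.* The operator $K$ is compact and maps into $\mathcal S$. Suppose $(I+K)\psi=0$, and let $\eta=\bar H\psi$. Pairing with $\bar\psi$ gives $\|\psi\|^2+\frac i2\langle\bar\eta,\eta_s\rangle=0$. The imaginary part shows that $\eta(0)=0$. By (3.1), $\psi$ then belongs to the finite-dimensional space
$$V=\{\psi\in\mathcal S:\ \psi=\tfrac i2H'\bar H\psi\}.$$

Let $\psi$ now be any element of $V$. The same pairing gives $\eta(0)=0$, so $\psi=-\frac i2H\eta_s$. Differentiating and using (3.1), we obtain
$$\psi_s=\tfrac i2H'\bar H\psi_s+\tfrac i2\psi(0)H'\bar F. \tag{3.3}$$
We pair (3.3) with $\bar\psi$. Since $H'\bar\psi=\bar\eta_s$ and $\frac i2\bar H\bar\eta_s=\bar\psi$, the two terms on the right become $\langle\bar\psi,\psi_s\rangle$ and $|\psi(0)|^2$. Thus $\psi(0)=0$, and (3.3) shows that $\psi_s\in V$.

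Every element of $V$ therefore solves a linear ODE with constant coefficients and vanishes at $0$ with all its derivatives. So $V=\{0\}$. ∎

The inverse of $I+K$ is smooth in $x$ and tends to $I$ as $x\to\infty$. It is thus bounded with all its $x$-derivatives, and (3.2) shows that $\psi,\eta$ are Schwartz functions on $[0,\infty)^2$. They depend continuously on $F$, and smoothly on a parameter if $F$ does. We define
$$u(x)=\psi(x,0),\qquad E(x)=1+\tfrac i2\eta(x,0),\qquad \mathcal MF=\bar E^2u. \tag{3.4}$$

**Proposition 3.2.** *The map $\mathcal M$ is a continuous bijection of $\mathcal S$. If $q=\mathcal MF$, then $E=e^{\frac i2\int_x^\infty|q|^2}$ and*
$$\psi_x-\psi_s=-\tfrac i2(u\bar\eta_s+|u|^2\psi),\qquad \eta_x=-u\bar\psi-\tfrac i2|u|^2\eta. \tag{3.5}$$
*If $q$ depends smoothly on $t$, so does $F$, and $F_t$ is determined by $q$ and $q_t$ at the same time.*

*Proof.* We first solve (3.5) for a given $u\in\mathcal S$, with $\psi(x,0)=u(x)$. Put
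$$r=\tfrac i2\bar u_x+\tfrac14|u|^2\bar u,\qquad w=-\tfrac i2(\bar\eta_s+\bar u\psi). \tag{3.6}$$
For Schwartz functions, (3.5) is equivalent to $\psi_x-\psi_s=uw$, $w_x=-r\psi$. The problem is therefore equivalent to
$$\psi(x,s)=u(x+s)-\int_0^s u(x+y)w(x+y,s-y)\,dy,\qquad w(x,s)=\int_x^\infty r(y)\psi(y,s)\,dy.$$
This is a Volterra system in $x$ with integrable kernel, and its Neumann series converges in each norm $\sup(1+x+s)^n|\cdot|$. Derivatives in $x$ or in a parameter solve the same system with other inhomogeneous terms. Derivatives in $s$ then follow from $\psi_s=\psi_x-uw$ and the formula for $w$. So there is a unique Schwartz solution.

Next, take arbitrary Schwartz functions $F,\psi,\eta$ and set $u=\psi(\cdot,0)$. Let
$$Z=F-\psi-\tfrac i2H\eta_s,\qquad Y=\eta-\bar H\psi,$$
and let $\alpha,\beta$ be the left sides minus the right sides of the two equations (3.5). Differentiation and (3.1) give
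$$\begin{aligned}Z_x-Z_s&=\tfrac i2(u\bar Y_s-|u|^2Z)-\alpha-\tfrac i2H\beta_s,\\ Y_x&=u\bar Z-\tfrac i2|u|^2Y+\beta-\bar H\alpha.\end{aligned}\tag{3.7}$$

If (3.2) holds, then $Z=Y=0$. Hence $\beta=\bar H\alpha$ and $(I+K)\alpha=0$, which proves (3.5). At $s=0$, the second equation in (3.5) reads $E_x=-\frac i2|u|^2E$. This gives the formula for $E$, and shows that $q$ determines $u=qe^{i\int_x^\infty|q|^2}$. In turn $u$ determines $\psi$ and $\eta$. Finally, $F$ is the unique solution of the Volterra equation
$$F(x)=u(x)+\tfrac i2\int_0^\infty\eta_s(x,s)F(x+s)\,ds. \tag{3.8}$$
Thus $\mathcal M$ is injective.

Conversely, given $q\in\mathcal S$, define $u,\psi,\eta$ and $F\in\mathcal S$ by these steps. Then $\alpha=\beta=0$, so by (3.7) the pair $(-Z,Y)$ solves (3.5). By (3.8), $Z(x,0)=0$. Uniqueness for the Volterra system gives $Z=Y=0$, that is, $q=\mathcal MF$. The last assertion follows by differentiating the Volterra equations in $t$. ∎

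## 4. The solution of the global relation: linear parametrization

For flat $h$, let $\mathcal Ph$ be the solution of $iF_t+F_{xx}=0$ with zero initial data and boundary value $h$:
$$\mathcal Ph(t)=h(t)e^{-x}+\int_0^te^{i(t-\tau)\Delta_D}\big[(ih-h')(\tau)e^{-x}\big]\,d\tau.$$
Here $\Delta_D$ is the Dirichlet Laplacian. Let $\Lambda=W^{1,1}(0,\infty)$ and $|\varphi|_*=\sup_y|\int_y^\infty\varphi|$.

**Lemma 4.1.** *We have $\mathcal Ph\in C^\infty([0,T];\mathcal S)$ and $\partial_t\mathcal Ph=\mathcal Ph'$. For $t\le T\le1$,*
$$\|\mathcal Ph(t)\|_\Lambda\le CT\|h\|_{C^2[0,T]},\qquad |\mathcal Ph(t)|_*\le\frac1{\sqrt\pi}\int_0^t\frac{|h(\tau)|}{\sqrt{t-\tau}}\,d\tau. \tag{4.1}$$

*Proof.* Let $v$ be the integral term. Time derivatives fall on $h$, so they lie in $L^2$, and the equation converts them into $x$-derivatives. In particular, $\|v\|_{H^2}\le CT\|h\|_{C^2}$. For $n\ge1$,
$$\frac d{dt}\|x^n\partial_x^jv\|\le2n\|x^{n-1}\partial_x^{j+1}v\|+C_n|ih-h'|.$$
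This gives rapid decay and, with $n=1$, the first bound. The even extension of $\int_x^\infty\mathcal Ph$ solves the free equation with source $2ih(t)\delta_0$, which gives the second. ∎

Given $q_0\in\mathcal S$, extend $\mathcal M^{-1}q_0$ to a Schwartz function on $\mathbb R$, and let $F^\circ$ be its free evolution. The free solutions on the half-strip with this initial value are exactly
$$F=F^\circ+\mathcal Ph,\qquad h\ \text{flat}. \tag{4.2}$$

**Theorem 4.2.** *The formula $q(\cdot,t)=\mathcal MF(\cdot,t)$ is a bijection from the solutions of $iF_t+F_{xx}=0$ on $[0,T]$ onto the solutions of (1.1) on $[0,T]$. In particular, (4.2) parametrizes all solutions with initial value $q_0$.*

*Let $\psi(s),\eta(s)$ solve the linear system (3.2) for $F(\cdot,t)$ at $x=0$, and put $u=\psi(0)$, $E=1+\frac i2\eta(0)$. Then*
$$g_0(t)=\bar E^2u,\qquad g_1(t)=\bar E^2\big[\psi_s(0)-\tfrac i2u\bar\eta_s(0)+\tfrac i2|u|^2u\big], \tag{4.3}$$
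$$a(t,k)=1+\frac i2\int_0^\infty\bar\eta_se^{2ik^2s}ds,\qquad b(t,k)=-k\bar E^2\int_0^\infty\psi e^{2ik^2s}ds. \tag{4.4}$$
*The functions $A(k),B(k)$ are the entire extensions of (2.3).*

*Proof.* Let $F$ be a free solution. Put $L=i\partial_t+\partial_x^2$ and $\chi=\frac i2\bar H'\psi$, so that $\psi+H\chi=F$. The equations for $F$ and $\bar F$ give
$$L\psi+2H'\chi_x+HL\chi=0,\qquad L\chi=2\chi_{xs}+\tfrac i2\bar H'L\psi.$$
By (3.1), $(I+K)L\psi=2\chi_x(x,0)F$. Hence $L\psi=2\chi_x(x,0)\psi$. From $\bar\chi=w+\frac i2\bar u\psi$ and $w_x=-r\psi$ we find $\chi_x(x,0)=-ru$. Therefore
$$iu_t+u_{xx}+2ru^2=0. \tag{4.5}$$
This is the equation $iu_t+u_{xx}+iu^2\bar u_x+\frac12|u|^4u=0$. The gauge transformation $q=ue^{-i\int_x^\infty|u|^2}$ takes it to (1.1); see [10, §1].

Conversely, let $q$ solve (1.1), and set $F=\mathcal M^{-1}q$. For any $t_0$, choose a free solution $\hat F$ that equals $F$ at $t_0$. The solutions $q$ and $\mathcal M\hat F$ agree at $t_0$, and by (1.1) so do their time derivatives. Proposition 3.2 gives $F_t=\hat F_t=iF_{xx}$ at $t_0$.

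The formula for $g_1$ follows from $q_x=\bar E^2(u_x+i|u|^2u)$ and (3.5). Finally, (3.5) and an integration by parts show that
$$\Psi_1=-k\bar E\int_0^\infty\psi e^{2ik^2s}ds,\qquad \Psi_2=E\Big(1+\frac i2\int_0^\infty\bar\eta_se^{2ik^2s}ds\Big)$$
solve (2.1). They tend to $(0,1)$ as $x\to\infty$, which proves (4.4). ∎

## 5. The solution of the global relation: the Dirichlet problem

For a kernel $\varphi$, let $\psi$ solve (3.2) at $x=0$ with $F=\varphi$, and define
$$\Gamma(t,\varphi)=\big(1+\tfrac i2\langle\bar\varphi,\psi\rangle\big)^2g_0(t)+\tfrac i2\langle\bar H'\varphi,\psi\rangle.$$
Since $u=\varphi(0)-\frac i2\langle\bar H'\varphi,\psi\rangle$ and $|E|=1$, the condition $q(0,t)=g_0(t)$ is equivalent to the scalar equation
$$h(t)=(\mathcal Th)(t):=\Gamma\big(t,F^\circ(t)+\mathcal Ph(t)\big)-F^\circ(0,t). \tag{5.1}$$
We write $M(t)=\int_0^\infty|q|^2dx$ for the mass.

**Theorem 5.1.** *Let $q_0$ and $g_0$ be compatible. There is $T^*\in(0,\infty]$ with the following properties.*

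1. *Equation (5.1) has exactly one flat solution on $[0,T]$ if $T<T^*$, and none if $T\ge T^*$. On a short initial interval it is the $C^\infty$ limit of the iterates $\mathcal T^n0$.*
2. *For $T<T^*$, the global relation has exactly one solution $g_1$ on $[0,T]$. It is given by (4.3), and $A,B$ are given by (2.3) and (4.4).*
3. *If $T^*<\infty$, then $\|q(t)\|_{H^1}$ is unbounded on $[0,T^*)$, and $\liminf_{t\uparrow T^*}M(t)\ge2\pi$.*

### 5.1. Proof of (1) and (2)

For $\varphi\in\Lambda$, the operator $H$ maps $L^1$ to $\Lambda$, and $\bar H'$ is bounded on both spaces by (3.1). By Lemma 3.1, $R=(I+K)^{-1}$ is bounded on $\Lambda$ and real analytic in $\varphi$ on a small ball $\mathfrak B\subset\Lambda$ about $F^\circ(\cdot,0)$. The same holds for its transpose $I-\frac i2\bar H'RH$.

Differentiate $\Gamma$ in a direction $\varphi_1$, and move $R$ to the other side of each pairing. The result is a finite combination of terms
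$$\langle v_1,\varphi_1\rangle,\qquad\langle v_1,H_{\varphi_1}v_2\rangle=\langle v_1*v_2,\varphi_1\rangle,\qquad \langle v_1,H'_{\varphi_1}v_2\rangle=-\langle(v_1*v_2)',\varphi_1\rangle,$$
and of the same terms with $\bar\varphi_1$. Here $H_{\varphi_1}$ has kernel $\varphi_1$, and $v_1,v_2\in\Lambda$ depend analytically on $\varphi$. We have $\|(v_1*v_2)'\|_\Lambda\le C\|v_1\|_\Lambda\|v_2\|_\Lambda$ and $|\langle v,\varphi_1\rangle|\le C\|v\|_\Lambda|\varphi_1|_*$. So for $j\ge1$, $t\le1$ and $\varphi\in\mathfrak B$,
$$|\partial_t^ld^j\Gamma(t,\varphi)[\varphi_1,\dots,\varphi_j]|\le C_{l,j}\,|\varphi_1|_*\|\varphi_2\|_\Lambda\cdots\|\varphi_j\|_\Lambda. \tag{5.2}$$

The function $\mathcal T0=E^2(g_0-\mathcal MF^\circ|_{x=0})$, with $E$ computed from $F^\circ$, is flat by compatibility. Hence $\mathcal T$ preserves flatness. Consider flat $h$ with $\|h\|_{C^5[0,T_0]}\le1$. For small $T_0$, the function $F=F^\circ+\mathcal Ph$ stays in $\mathfrak B$.

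By the chain rule, $\partial_t^n\Gamma(t,F)$ is a sum of terms $\partial_t^ld^j\Gamma[\partial_t^{n_1}F,\dots,\partial_t^{n_j}F]$. We order them so that $n_1$ is largest, and then $n_i\le n/2$ for $i\ge2$. We use the second bound of (4.1) in the first slot, and the first bound in the others. For $h,\hat h$ as above, this gives
$$\begin{aligned}\|\mathcal Th-\mathcal T0\|_{C^5}&\le CT_0^{1/2},\\ \|\mathcal Th-\mathcal T\hat h\|_{C^0}&\le CT_0^{1/2}\|h-\hat h\|_{C^0},\\ \|(\mathcal Th)^{(n)}\|_{C^0}&\le CT_0^{1/2}\|h^{(n)}\|_{C^0}+C_n(\|h\|_{C^{n-1}}),\qquad n\ge6.\end{aligned}$$
In the last line $C$ is independent of $n$, because $h^{(n)}$ occurs only in $d\Gamma[\mathcal Ph^{(n)}]$.

For small $T_0$, the iterates therefore stay in the $C^5$ ball, converge uniformly, and are bounded in every $C^n$ by induction. They converge in $C^\infty$ to a solution. The second estimate also gives local uniqueness. Both arguments can be restarted at any time up to which a solution exists, and this proves (1). Part (2) follows from Theorem 4.2 and Lemma 2.1. ∎

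### 5.2. Proof of (3)

Suppose $T^*<\infty$ and $\|q\|_{H^1}$ is bounded. We show that $q$ extends past $T^*$.

Together with (4.5), the function $r$ satisfies $-ir_t+r_{xx}+2ur^2=0$; this is the system used by Hayashi and Ozawa [12]. We have $u(0,t)=g_0e^{iM}$ and $M'=2\operatorname{Im}(\bar g_0g_1)-\frac32|g_0|^4$. Hence (3.6) and (4.5) give $|r_x(0,t)|\le C(1+|r(0,t)|)$. Also, $\|ur^2\|_{L^1}\le C$. Duhamel's formula for the even extension of $r$ yields
$$\|r(t)\|_\infty\le C+C\int_0^t(t-\tau)^{-1/2}\|r(\tau)\|_\infty\,d\tau.$$
So $r$ and $q_x$ are bounded.

Let $G(q)=|q|^2q$, with differential $DG(q)w=2|q|^2w+q^2\bar w$. If $w(0)=0$, then
$$\operatorname{Re}\int\bar w\,(DG(q)w)_x=\int(|q|^2)_x|w|^2+\tfrac12\operatorname{Re}\int(q^2)_x\bar w^2.$$
For $w_n=\partial_t^n(q-g_0e^{-x})$ and $R_n=\partial_t^nG(q)-DG(q)\partial_t^nq$, it follows that
$$\frac d{dt}\|w_n\|\le C\|q\|_\infty\|q_x\|_\infty\|w_n\|+C|g_0^{(n+1)}|+C|g_0^{(n)}|(1+\|q\|_{H^1}^2)+\|\partial_xR_n\|. \tag{5.3}$$
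Since $R_1=0$, this bounds $\|q_t\|$, and hence $\|q\|_{H^2}$.

Let $n\ge2$, and assume that $\partial_t^jq$ is bounded in $H^2$ for $j\le n-2$ and in $L^2$ for $j=n-1$. The equation and interpolation give $\|\partial_t^{n-1}q\|_{H^2}\le C(1+\|w_n\|)$. Moreover, $\|\partial_xR_n\|\le C(1+\|\partial_t^{n-1}q\|_{H^2})$. Indeed, for $n\ge3$ the top derivative occurs at most once in each term, and for $n=2$ we use $\|q_t\|_{H^1}^2\le C\|q_t\|\|q_t\|_{H^2}$. So (5.3) closes the induction, and all derivatives of $q$ are bounded in $L^2$.

The local mass law below, the interpolation inequality $\|(1+x)^{l-1}q_x\|\le C(\|(1+x)^lq\|+\|q\|_{H^l})$ and Gronwall's inequality now bound every $\|x^lq\|$. Thus $q$ extends to a solution on $[0,T^*]$, contradicting (1).

For the statement about the mass, we use the gauge of [20] and estimate boundary fluxes in the manner of [7, 10]. Put
$$\tilde q=qe^{\frac{3i}4\int_x^\infty|q|^2},\quad \rho=|q|^2,\quad J=\operatorname{Im}(\bar{\tilde q}\tilde q_x),\quad p=J+\tfrac14\rho^2,\quad e=|\tilde q_x|^2-\tfrac1{16}\rho^3.$$
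Then $i\tilde q_t+\tilde q_{xx}+(J+\frac3{16}\rho^2)\tilde q=0$, which implies
$$\rho_t=-2J_x,\qquad p_t=-(2e-\tfrac12\rho_{xx})_x,\qquad e_t=\big(2\operatorname{Re}(\bar{\tilde q}_x\tilde q_t)-J^2\big)_x. \tag{5.4}$$
Let $\Pi=\int p$, $\mathcal E=\int e$ and $\nu(t)=|\tilde q_x(0,t)|$. With $J$ evaluated at $x=0$, so that $|J|\le|g_0|\nu$, we find
$$\begin{gathered}M'=2J,\qquad \Pi'=\nu^2-\operatorname{Im}(\bar g_0g_0')-\tfrac12|g_0|^2J+\tfrac1{16}|g_0|^6,\\ |\mathcal E'+2J^2|\le2|g_0'|\nu.\end{gathered}\tag{5.5}$$

Suppose $M(t_n)\le2\pi-\delta$ along a sequence $t_n\uparrow T^*$. At these times $\Pi\le C(1+\|\tilde q_x\|)$. Then (5.5) gives
$$\int_0^{t_n}\nu^2dt\le C(1+\|\tilde q_x(t_n)\|),\qquad \mathcal E(t_n)\le C(1+\|\tilde q_x(t_n)\|)^{1/2}.$$
Extend $\tilde q$ to $x<0$ by $\tilde q(0,t)e^{Nx}$, with $N$ large and fixed. The sharp inequality $\|v\|_{L^6}^6\le4\pi^{-2}\|v\|^4\|v_x\|^2$ on $\mathbb R$ [19] gives $\mathcal E\ge c\|\tilde q_x\|^2-C$ whenever $M\le2\pi-\delta/2$.

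Hence $\|\tilde q_x(t_n)\|$ is bounded and $\nu\in L^2(0,T^*)$. It follows that $\mathcal E$ is bounded above and that $M$ has a limit, which is at most $2\pi-\delta$. So $\|q\|_{H^1}$ is bounded, a contradiction. ∎

## 6. Breakdown and the case of vanishing initial data

**Theorem 6.1.** *Let $T>0$.*

1. *Let $q_0=0$ and $\delta>0$. There is $g_0\in C_c^\infty(0,T)$ such that $T^*=T$, $\ g_1\notin L^2(0,T)$, and $M(t)<2\pi+\delta$ for all $t<T$.*
2. *For every $q_0\in\mathcal S$ there is a compatible $g_0$ such that $T^*\le T$ and $g_1\notin L^2(0,T^*)$.*

*In both cases the global relation has no solution on $[0,T]$.*

The last assertion follows from the others. By Lemma 2.1, a continuous solution on $[0,T]$ would coincide with $g_1$ on $[0,T^*)$.

To prove the rest, we draw a soliton slowly into the half-line, reverse its velocity, and then switch the boundary data off. Below, $\varepsilon>0$ is small, $\lambda=\varepsilon^{-9/10}$, and $\zeta$ is smooth with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$.

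### 6.1. Solitons

For $F=ce^{-\kappa x}$ with $\operatorname{Re}\kappa>0$, the operator $K$ has rank one. Put $\gamma(x)=|ce^{-\kappa x}|^2/(8(\operatorname{Re}\kappa)^2)$. Then
$$\psi=ue^{-\kappa s},\qquad u=\frac{ce^{-\kappa x}}{1-i\bar\kappa\gamma},\qquad E=\frac{1+i\kappa\gamma}{1-i\bar\kappa\gamma}. \tag{6.1}$$
Denote $\mathcal MF$ by $q_{c,\kappa}$. Its mass is $4\arg(1+i\kappa\gamma(0))\le2\pi+4\arg\kappa$. For $\kappa$ near $1$, its Sobolev norms are bounded uniformly in $c$.

With $c$ replaced by $ce^{i\kappa^2t}$, formula (6.1) defines a solution on the whole line, travelling with velocity $-2\operatorname{Im}\kappa$. So (5.4) gives $J=-\rho\operatorname{Im}\kappa$ and
$$\int_{\mathbb R}e=-\operatorname{Im}\kappa\int_{\mathbb R}p=-\operatorname{Im}\kappa\Big(\tfrac14\int_{\mathbb R}\rho^2-\operatorname{Im}\kappa\int_{\mathbb R}\rho\Big).$$
For $|c|\geq 1$, the soliton and its derivatives are $O(|c|^{-1}e^{x/2})$ on $x\le0$. Suppose now that
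$$\kappa=(1-4i\varepsilon)^{-1},\qquad \lambda/100\le|c|\le\lambda. \tag{6.2}$$
Since $\lambda^{-2}=o(\varepsilon)$, the energy of $q_{c,\kappa}$ on the half-line is at most $-c_0\varepsilon$, with an absolute constant $c_0>0$.

### 6.2. Switching off the boundary data

**Lemma 6.2.** *Fix $C_1>0$, let $\varepsilon$ be sufficiently small, and assume (6.2). Suppose a solution on $[0,t_1]$ satisfies*
$$\|q(t_1)-q_{c,\kappa}\|_{H^5}<C_1\varepsilon^{11/10},\qquad \|xq(t_1)\|<\lambda. \tag{6.3}$$
*Then its Dirichlet value has a smooth continuation, vanishing from some time $t_2<T^*$ on, for which $T^*\le t_1+T_\varepsilon$ and $g_1\notin L^2(0,T^*)$. Here $T_\varepsilon$ depends only on $\varepsilon$ and $C_1$. Moreover, $M\le2\pi+O(\varepsilon)$ on $[t_1,T^*)$.*

*Proof.* Let $\tau=1/\lambda$ and $t_2=t_1+\tau$. By (6.3), $\mathcal E(t_1)\le-c_0\varepsilon/2$ and $M(t_1)\le2\pi+O(\varepsilon)$. Also $\partial_x^jq(0,t_1)=O(\tau)$ for $j\le4$. Hence $g_1,g_0,g_0',g_0''$ are $O(\tau)$ at $t_1$.

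Continue $g_0$ smoothly so that its $C^2$ norm on $[t_1,t_2]$ is $O(\tau)$, and multiply it by $\zeta((t-t_1)/\tau)$. On $[t_1,t_2]$ the new data satisfy
$$|g_0|\le C\tau,\qquad|g_0'|\le C,\qquad|g_0''|\le C/\tau.$$

As long as $t\le t_2$ and $\|q\|_{H^2}\le L$, the equation gives $\|q(t)-q(t_1)\|\le C_L\tau$. By interpolation,
$$\|q(t)-q(t_1)\|_{H^1}+\|q_x(t)-q_x(t_1)\|_\infty\le C_L\tau^{1/4}. \tag{6.4}$$
For $\varepsilon$ small in terms of $L$, the quantities $\|q\|_{H^1}$ and $\|q_x\|_\infty$ are thus bounded independently of $L$. Since $\int_{t_1}^{t_2}|g_0''|\le C$, estimate (5.3) with $n=1$ and the equation give $\|q\|_{H^2}\le C_2$, with $C_2$ independent of $L$. Taking $L=2C_2$ and using Theorem 5.1(3), we conclude that $T^*>t_2$ and that (6.4) holds on $[t_1,t_2]$.

In particular $\nu\le C\tau^{1/4}$ there. By (5.5), the mass changes by $o(\varepsilon)$, and
$$\mathcal E(t_2)\le-\tfrac12c_0\varepsilon+C\tau^{5/4}=-\tfrac12c_0\varepsilon+C\varepsilon^{9/8}\le-\tfrac14c_0\varepsilon.$$

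For $t\ge t_2$ we have $g_0=0$, so $M$ and $\mathcal E$ are constant. We now apply Wu's virial argument [20]. By (5.4),
$$\frac d{dt}\int xp=2\mathcal E,\qquad \frac d{dt}\int x^2\rho=4\int xJ\le4\int xp.$$
At $t_2$, the integrals $\int xp$ and $\int x^2\rho$ are bounded in terms of $\varepsilon$. Since $\int x^2\rho$ cannot become negative, $T^*\le t_1+T_\varepsilon$.

Finally, suppose $g_1\in L^2(0,T^*)$. Since $\Pi'=|g_1|^2$ after $t_2$, the momentum is bounded. Following [21], we use the sharp inequality [1]
$$\|v\|_{L^6}^6\le3(2\pi)^{-2/3}\|v\|_{L^4}^{16/3}\|v_x\|^{2/3},\qquad v\in H^1(\mathbb R). \tag{6.5}$$
It implies $\|v_x\|^2-\frac1{16}\|v\|_{L^6}^6\ge-\|v\|_{L^4}^8/(64\pi)$. Apply this to $e^{i\alpha x}\tilde q$, extended by zero, and optimize over $\alpha\in\mathbb R$. With $I_4=\int\rho^2$ and $\mathcal E<0$, we obtain $(\int J)^2\le MI_4^2/(64\pi)$. Therefore
$$\Pi\ge\tfrac14I_4\Big(1-\sqrt{M/(4\pi)}\Big).$$
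As $M<4\pi$, the integral $I_4$ is bounded. Then (6.5) and $\mathcal E<0$ bound $\|\tilde q_x\|$, contradicting Theorem 5.1(3). ∎

### 6.3. Proof of Theorem 6.1(1)

Let $z=1-4i\varepsilon^2t$. The function
$$\Theta(x,t)=z^{-1/2}\exp\frac{\varepsilon^2x^2-x+it}{z}$$
solves the free equation, and $|\Theta(0,t)|=|z|^{-1/2}e^{-4\varepsilon^2t^2/|z|^2}\le1$. We work on $t_0\le t\le t_1$, where $t_0=-2\varepsilon^{-3/2}$ and $t_1=\varepsilon^{-1}$. There $|z-1|\le8\varepsilon^{1/2}$. Put
$$F_1=\lambda\,\zeta(\varepsilon x)\,\zeta(-\varepsilon^{3/2}t)\,\Theta.$$

For $x\ge-1$, the error $\Sigma=(i\partial_t+\partial_x^2)F_1$ is supported where $x\le1/\varepsilon$ and either $x\ge1/(2\varepsilon)$ or $t\le-\frac12\varepsilon^{-3/2}$. There $\Theta$ and its derivatives are $O(e^{-1/(5\varepsilon)})$.

Let $F_2$ solve $(i\partial_t+\partial_x^2)F_2=-\zeta(-x)\Sigma$ on the whole line, with $F_2(t_0)=0$. The free group grows at most polynomially in each Schwartz seminorm, so $F_2$ is smaller than every power of $\varepsilon$. Thus $F=F_1+F_2$ is a free solution on $x\ge0$ that vanishes for $t$ near $t_0$. It has the form
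$$F=ce^{-\kappa x}+\varrho,\qquad \kappa=1/z,\qquad c=\lambda\,\zeta(-\varepsilon^{3/2}t)\,\Theta(0,t),$$
where $\varrho=O(\lambda\varepsilon^2)$ in every seminorm of $\mathcal S$, uniformly in $t$.

We compare $q=\mathcal MF$ with $q_{c,\kappa}$ at a fixed time. Let $K_0,\psi_0,u_0$ correspond to $ce^{-\kappa x}$, and let all operators act on $L^1\cap C_b$. We have
$$(I+K_0)^{-1}=I-\frac{K_0}{1-i\bar\kappa\gamma},\qquad\|K_0\|\le C\gamma,\qquad|1-i\bar\kappa\gamma|\ge\tfrac12(1+\gamma).$$
So this inverse and its $x$-derivatives are bounded uniformly in $c$ and $x$. For every $n$, the operator $K-K_0$ and its $x$-derivatives are
$$O\big((|ce^{-\kappa x}|+\lambda\varepsilon^2)\,\lambda\varepsilon^2(1+x)^{-n}\big).$$
This is $O(\lambda^2\varepsilon^2)=O(\varepsilon^{1/5})$. Hence $(I+K)^{-1}$ and its $x$-derivatives are uniformly bounded as well. Now
$$\psi-\psi_0=(I+K)^{-1}\big(\varrho-(K-K_0)\psi_0\big).$$
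By (6.1), $\psi_0$ and its $x$-derivatives are $O(|ce^{-\kappa x}|/(1+|ce^{-\kappa x}|^2))$, which cancels the large factor in $K-K_0$. Consequently $u-u_0=O(\lambda\varepsilon^2)=O(\varepsilon^{11/10})$ in $\mathcal S$. Applying the gauge transformation, we obtain
$$\|q-q_{c,\kappa}\|_{H^5}=O(\varepsilon^{11/10}),\qquad\|xq\|=O(\log\lambda).$$

By Theorem 4.2, $q$ solves (1.1), and it vanishes near $t_0$. Its mass is at most $2\pi+O(\varepsilon^{1/2})$ on $[t_0,t_1]$. At $t_1$ we have $z=1-4i\varepsilon$ and $|c|=(e^{-4}+o(1))\lambda$, so (6.2) and (6.3) hold.

Translate $t_0$ to $0$ and apply Lemma 6.2. For small $\varepsilon$, this gives all the assertions with some finite $T^*$. The scaling $q\mapsto\vartheta^{1/2}q(\vartheta x,\vartheta^2t)$ preserves the mass and allows us to make $T^*=T$. ∎

### 6.4. Proof of Theorem 6.1(2)

Fix $C_1=1$, a small $\varepsilon$, and $c,\kappa$ as in (6.2). The states satisfying (6.3) form a nonempty open subset of $\mathcal S$. By Proposition 3.2, so does the preimage of this set under $\mathcal M$. After scaling, we may assume $T>1+T_\varepsilon$. By Theorem 4.2 and Lemma 6.2, it suffices to show that the functions $\mathcal Ph(\cdot,1)$, with $h$ flat, are dense in $\mathcal S$. We use the usual duality argument of linear control theory.

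Let $W$ be a tempered distribution, supported in $[0,\infty)$, that annihilates these functions. For $h\in C_c^\infty(0,1)$, the odd extension of $\mathcal Ph(\cdot,1)$ has Fourier transform $2\xi\int_0^1e^{-i\xi^2(1-t)}h(t)\,dt$. Consider the tempered distribution $\phi\mapsto\langle\widehat W,\xi\phi(\xi^2)\rangle$. It is supported in $[0,\infty)$, so its Fourier transform is the boundary value of a holomorphic function. This boundary value vanishes on an interval, and hence identically.

Every odd Schwartz function has the form $\xi\phi(\xi^2)$ with $\phi$ Schwartz. So $W$ is even, and its support forces it to be a finite sum $\sum c_j\delta_0^{(2j)}$. Then $\sum c_j(-i)^jh^{(j)}(1)=0$ for all flat $h$, whence $W=0$. The Hahn–Banach theorem completes the proof. ∎

**Remark 6.3.**

1. By Theorems 5.1(3) and 6.1(1), the infimum of $\sup_tM(t)$ over all solutions that start from rest and break down in finite time is exactly $2\pi$.
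2. Letting $T\to\infty$ in the scaling makes $g_0$ arbitrarily small in any given $C^n$ norm. So the smallness in $H^1(0,\infty)$ required for global existence in [10] cannot be replaced by smallness in $C^n$.
3. For general data with $T^*<\infty$, we have shown that (5.1) has no solution on $[0,T^*]$. The corresponding statement for the weaker condition (2.4) is proved here only for the data of Theorem 6.1. That theorem shows that no method can solve the global relation on a prescribed interval for all smooth Dirichlet data.

## References

[1] M. Agueh, Sharp Gagliardo–Nirenberg inequalities and mass transport theory, *J. Dynam. Differential Equations* 18 (2006).

[2] T. Aktosun, R. Ercan and M. Unlu, The Marchenko method to solve the general system of derivative nonlinear Schrödinger equations, arXiv:2209.08426.

[3] D. C. Antonopoulou and S. Kamvissis, On the Dirichlet to Neumann problem for the 1-dimensional cubic NLS equation on the half-line, *Nonlinearity* 28 (2015).

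[4] L. K. Arruda and J. Lenells, Long-time asymptotics for the derivative nonlinear Schrödinger equation on the half-line, arXiv:1702.02084.

[5] H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schrödinger equation, *Invent. Math.* 229 (2022).

[6] A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, *Proc. R. Soc. Lond. A* 453 (1997).

[7] R. Carroll and Q. Bu, Solution of the forced nonlinear Schrödinger (NLS) equation using PDE techniques, *Appl. Anal.* 41 (1991).

[8] A. Degasperis, S. V. Manakov and P. M. Santini, Initial-boundary value problems for linear and soliton PDEs, arXiv:nlin/0205030.

[9] R. Ercan, Inverse scattering for the linear system associated with the coupled Gerdjikov–Ivanov equations, arXiv:2605.28856.

[10] M. B. Erdoğan, T. B. Gürel and N. Tzirakis, The derivative nonlinear Schrödinger equation on the half line, arXiv:1706.06898.

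[11] A. S. Fokas and J. Lenells, The unified method: I. Non-linearizable problems on the half-line, arXiv:1109.4935.

[12] N. Hayashi and T. Ozawa, On the derivative nonlinear Schrödinger equation, *Physica D* 55 (1992).

[13] R. Jenkins, J. Liu, P. Perry and C. Sulem, Global existence for the derivative nonlinear Schrödinger equation with arbitrary spectral singularities, *Anal. PDE* 13 (2020).

[14] D. J. Kaup and A. C. Newell, An exact solution for a derivative nonlinear Schrödinger equation, *J. Math. Phys.* 19 (1978).

[15] J. Lenells, The derivative nonlinear Schrödinger equation on the half-line, arXiv:0808.1534.

[16] J. Lenells, The solution of the global relation for the derivative nonlinear Schrödinger equation on the half-line, arXiv:1008.5379.

[17] C. Pöppe, Construction of solutions of the sine-Gordon equation by means of Fredholm determinants, *Physica D* 9 (1983).

[18] T. Tsuchida, New reductions of integrable matrix partial differential equations: Sp(m)-invariant systems, *J. Math. Phys.* 51 (2010).

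[19] M. I. Weinstein, Nonlinear Schrödinger equations and sharp interpolation estimates, *Comm. Math. Phys.* 87 (1983).

[20] Y. Wu, Global well-posedness for the nonlinear Schrödinger equation with derivative in energy space, *Anal. PDE* 6 (2013), arXiv:1310.7166.

[21] Y. Wu, Global well-posedness on the derivative nonlinear Schrödinger equation, *Anal. PDE* 8 (2015).
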